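\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\Lop}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dt}{\delta_t}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On Stabilized BDF2 Schemes for Phase-Field Equations\\ without Step-Ratio Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-step backward differentiation formula (BDF2) is a standard tool for adaptive phase-field simulations. Its analysis for parabolic equations has relied on a bound for the ratio of consecutive steps, the largest admissible value being about $4.864$. We remove this restriction. The standard BDF2 scheme is shown to be second order accurate on arbitrary time grids for the Allen-Cahn and Cahn-Hilliard equations. For the Allen-Cahn equation it also dissipates a discrete energy, under a bound on the step size alone. For the Cahn-Hilliard equation we show that the energy can exceed its initial value however small the steps are. One second order stabilization term repairs this: for Lipschitz bulk forces, the stabilized scheme and a linear version of it are energy stable for every sequence of steps. Under the usual spectrum estimate, the error of the stabilized implicit scheme on an arbitrary grid depends on the interface thickness only polynomially. The proofs use a discrete energy that takes a maximum of two quadratic functions in each eigenmode.
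\end{abstract}

\section{Introduction}

We study the discretization on nonuniform time grids of the phase-field equations
\begin{equation}\label{eq:pf}
\begin{cases}
\phi_t=-\G\mu, & (x,t)\in\Omega\times(0,T],\\
\mu=-\varepsilon\Delta\phi+\dfrac1\varepsilon f(\phi), & (x,t)\in\Omega\times(0,T],\\
\phi|_{t=0}=\phi^0, & x\in\Omega,
\end{cases}
\end{equation}
with homogeneous Neumann boundary conditions. The domain $\Omega\subset\mathbf R^d$, $d\le3$, is a box or a bounded smooth domain, and $\varepsilon>0$ is the interface thickness. The bulk force is $f=F'$, a typical potential being $F(\phi)=\frac14(\phi^2-1)^2$. The choice $\G=I$ gives the Allen-Cahn equation, and $\G=-\Delta$ gives the Cahn-Hilliard equation. Both dissipate the free energy
\begin{equation}\label{eq:E}
E_\varepsilon(\phi)=\int_\Omega\Big(\frac\varepsilon2|\nabla\phi|^2+\frac1\varepsilon F(\phi)\Big)dx .
\end{equation}

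Solutions of \eqref{eq:pf} alternate between slow coarsening and fast topological changes, so efficient simulations need steps of very different sizes. On a grid $0=t_0<t_1<\cdots$ with steps $\tau_n=t_n-t_{n-1}$ and ratios $r_n=\tau_n/\tau_{n-1}$, the BDF2 scheme is
\begin{equation}\label{eq:bdf2}
\frac{1+2r_n}{1+r_n}\,\frac{\phi^n-\phi^{n-1}}{\tau_n}-\frac{r_n}{1+r_n}\,\frac{\phi^{n-1}-\phi^{n-2}}{\tau_{n-1}}=-\G\mu^n,\qquad n\ge2 .
\end{equation}
How large the ratios may be is an old question. Grigorieff \cite{Gri} proved zero-stability for ratios bounded by a constant less than $1+\sqrt2$. For parabolic equations, Becker \cite{Bec} obtained stability and error estimates with ratios up to $1.868$. This was raised to $1.91$ by Emmrich \cite{Emm} and to $1.9398$ by Akrivis et al.\ \cite{ACHYZ}. Chen et al.\ \cite{CWYZ} analyzed a variable-step BDF2 scheme for the Cahn-Hilliard equation. Liao and Zhang \cite{LZ} introduced discrete orthogonal convolution kernels and treated diffusion equations with $r_n\le3.561$. Liao, Tang and Zhou \cite{LTZ} proved an energy law for the Allen-Cahn equation under the same bound.

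The largest bound known to us is $4.864$. It is due to Zhang and Zhao \cite{ZZ} for linear problems and to Liao et al.\ \cite{LJWZ} for the Cahn-Hilliard equation. This number is the root of $r^{3/2}=1+2r$. Beyond it, the quadratic form obtained by pairing the left side of \eqref{eq:bdf2} with $\phi^n-\phi^{n-1}$ and summing in $n$ is indefinite on long geometric grids, so the usual energy argument cannot go further. Li and Liao \cite{LL} showed that BDF2 is stable on arbitrary grids for ordinary differential equations. Their estimate involves the Lipschitz constant of the whole vector field and does not cover \eqref{eq:pf}. One can avoid ratio conditions by changing the method, for example to the two-step family of Dahlquist, Liniger and Nevanlinna \cite{DLN} or to an energy decreasing Runge-Kutta scheme \cite{FTY,FSY}. The recent energy theory of multistep methods in \cite{QWWX} is for constant steps. To our knowledge, it has remained open whether BDF2 needs any ratio restriction for parabolic equations.

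A separate line of work treats the bulk force explicitly and adds stabilization terms, see e.g.\ \cite{SY}. For constant steps, Wang and Yu \cite{WY1,WY2} obtained unconditionally energy stable linear schemes of second order in this way. For the Cahn-Hilliard equation they added the term $-A\tau\Delta(\phi^{n+1}-\phi^n)$, of Douglas-Dupont type \cite{DD}, to the chemical potential. By interpolation, its $H^1$ dissipation and the natural $H^{-1}$ dissipation together control the $L^2$ norm of the increment. They also derived error bounds polynomial in $1/\varepsilon$. To do so they used a spectrum estimate, following Feng and Prohl \cite{FP}, and an induction that alternates between a coarse and a fine error estimate.

We use these ideas to settle the step-ratio problem. The $L^2$ control produced by the interpolation does not depend on the step size, so it allows increments from steps of unrelated lengths to be compared. This handles the bulk force. For the linear part we prove a new inequality, Lemma \ref{lm:scalar}, which holds for every ratio. We obtain the following results, all on arbitrary grids.
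\begin{enumerate}
\item[1)] The unmodified scheme \eqref{eq:bdf2} is second order accurate in $H^2$ for smooth solutions of both equations (Theorem \ref{th:coarse}).
\item[2)] For Lipschitz $f$, it satisfies an energy law for the Allen-Cahn equation under a bound on the step size alone (Theorem \ref{th:imp}). This is false for the Cahn-Hilliard equation (Proposition \ref{pr:need}).
\item[3)] With one stabilization term, the energy law holds for both equations with no condition on the steps. The same is true of a second order linear scheme with constant coefficients (Theorems \ref{th:imp} and \ref{th:lin}).
\item[4)] Under the spectrum estimate, the error of the stabilized implicit scheme is $O(\tau^2)$, where $\tau$ is the largest step, with a prefactor polynomial in $1/\varepsilon$ (Theorem \ref{th:fine}).
\end{enumerate}

Section 2 introduces the two schemes and proves their energy laws. Section 3 contains the error analysis. Section 4 describes the implementation, and Section 5 gives some conclusions. The truncation error is estimated in the Appendix.

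\section{The two stabilized BDF2 schemes}

We begin with notation. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Let $(\lambda_k,\varphi_k)$ be the orthonormal eigenpairs of $-\Delta$ with Neumann condition, and put $v_k=(v,\varphi_k)$. The space $\HH^s$ has the norm $\|v\|_s^2=\sum_k(1+\lambda_k)^sv_k^2$. Then $\HH^1=H^1(\Omega)$, and $\HH^2$ consists of the $H^2$ functions with zero normal derivative.

Let $H=L^2(\Omega)$ for the Allen-Cahn equation, and let $H$ be the subspace of functions with mean zero for the Cahn-Hilliard equation. We write $\Pi$ for the orthogonal projection onto $H$, and $\|v\|_*=\|\G^{-1/2}v\|$ for $v\in H$. Thus $\|\cdot\|_*$ is the $L^2$ norm in the first case and the $H^{-1}$ norm in the second. In both cases $\|\G^{1/2}v\|\le\|v\|_1$. We abbreviate
\[
\Lop=-\varepsilon\Delta,\qquad N(v)=\frac1\varepsilon f(v),\qquad \dt v^n=v^n-v^{n-1},\qquad \tau=\sup_n\tau_n .
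\]

Put $\tau_0=0$ and
\begin{equation}\label{eq:theta}
\theta_n=\frac{\tau_n}{\tau_{n-1}+2\tau_n}\in\Big(0,\frac12\Big],\qquad n\ge1 .
\end{equation}
The average of a sequence $v^0,v^1,\dots$ is defined by
\begin{equation}\label{eq:bar}
\bar v^0=v^0,\qquad \bar v^n=\theta_n\bar v^{n-1}+(1-\theta_n)v^n .
\end{equation}
So $\bar v^n=\sum_{j=0}^nw_{nj}v^j$ with $0\le w_{nj}\le2^{j-n}$ and $\sum_jw_{nj}=1$. Multiplied by $1-\theta_n$, equation \eqref{eq:bdf2} becomes
\[
\frac{\dt\phi^n}{\tau_n}=\theta_n\frac{\dt\phi^{n-1}}{\tau_{n-1}}-(1-\theta_n)\G\mu^n .
\]
Hence BDF2, started with the trapezoidal rule, is the same as
\begin{equation}\label{eq:avform}
\frac{\dt\phi^n}{\tau_n}=-\G\bar\mu^n,\qquad n\ge1 .
\end{equation}
Up to scaling, the $w_{nj}$ are the orthogonal kernels of \cite{LZ}, whose decay for all ratios was used in \cite{LL}. This section uses only $0\le\theta_n\le\frac12$. It therefore also covers the backward Euler start, which is $\theta_1=0$.

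For nonnegative numbers $a_1,a_2,\dots$ let
\[
\av{a}_n=\sum_{j=1}^n2^{j-n-1}a_j,\qquad\text{so that}\qquad \av a_0=0,\quad\av a_n=\tfrac12(\av a_{n-1}+a_n).
\]
By Young's inequality for convolutions,
\begin{equation}\label{eq:young}
\sum_{j\le n}\av a_j^p\le\sum_{j\le n}a_j^p,\qquad p=1,2 .
\end{equation}
From \eqref{eq:bar} we have $\bar v^n-v^n=\theta_n(\bar v^{n-1}-v^n)$ and $\dt\bar v^n=(1-\theta_n)(v^n-\bar v^{n-1})$. Induction gives, in any norm,
\begin{equation}\label{eq:lag}
\|\bar v^n-v^n\|\le\av{\|\dt v\|}_n,\qquad \|\dt\bar v^n\|\le2\av{\|\dt v\|}_n .
\end{equation}

Given a stabilization constant $A\ge0$, we define on $H$
\[
\M_n=\frac1{\tau_n}\G^{-1}+A\tau_n\G,\qquad \|v\|_{(n)}^2=(\M_nv,v).
\]
The interpolation inequality of \cite{WY1} reads
\begin{equation}\label{eq:interp}
\|v\|_{(n)}^2=\frac1{\tau_n}\|v\|_*^2+A\tau_n\|\G^{1/2}v\|^2\ge2\sqrt A\,\|v\|^2 .
\end{equation}
Its right side does not involve $\tau_n$. For the energy laws we assume, as in \cite{SY,WY1}, that the potential has been truncated so that
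\begin{equation}\label{eq:lip}
\sup_{\phi\in\mathbf R}|f'(\phi)|\le L
\end{equation}
with $L>0$, and we put $\kappa=L/\varepsilon$.

The next lemma describes one step of \eqref{eq:avform} in a single eigenmode with a frozen force. Contractivity of multistep formulas in a maximum norm was studied by Nevanlinna and Liniger \cite{NL}. Here the maximum is taken over the solution and its average.

\begin{lemma}\label{lm:scalar}
Let $q(x)=\frac\ell2x^2+bx$ with $\ell\ge0$ and $b\in\mathbf R$. Let $s>0$ and $0\le\theta\le\frac12$. If
\[
y=\theta y_-+(1-\theta)x,\qquad x-x_-=-s\,q'(y),
\]
then
\begin{equation}\label{eq:scalar}
\max\{q(x),q(y)\}+\frac{(x-x_-)^2}{2s}\le\max\{q(x_-),q(y_-)\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell=0$, then $(x-x_-)^2/s=sb^2$, $q(x)=q(x_-)-sb^2$ and $q(y)=\theta q(y_-)+(1-\theta)q(x)$. The claim follows from $1-\theta\ge\frac12$.

Let $\ell>0$. After a translation we may take $b=0$. With $z=s\ell$ we have $x=x_--zy$, and \eqref{eq:scalar} becomes
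\[
\max\{x^2,y^2\}+zy^2\le\max\{x_-^2,y_-^2\}.
\]
Eliminating $x$ gives
\[
\big(1+(1-\theta)z\big)y=\theta y_-+(1-\theta)x_- .
\]
The case $x_-=y_-=0$ is trivial. Otherwise we scale so that $\max\{|x_-|,|y_-|\}=1$ and $y\ge0$. Then $(1+(1-\theta)z)y\le1$, which implies
\[
y^2+zy^2\le\Big(1+\frac z2\Big)^2y^2\le1,\qquad y\le1,\qquad (1-\theta)zy\le1 .
\]
The first inequality is the required bound for $y$. The other two give
\[
x=x_--zy\le1-zy^2,\qquad x=\frac{y-\theta y_-}{1-\theta}\ge\frac y{1-\theta}-1\ge zy^2-1 .
\]
Thus $|x|\le1-zy^2\le1$, and so $x^2+zy^2\le1$.
\end{proof}

\begin{lemma}\label{lm:basic}
Let $u^n\in\HH^1$ and $b^n\in L^2(\Omega)$, $n\ge0$, satisfy $\dt u^n\in H$ and
\begin{equation}\label{eq:linear}
\M_n\dt u^n+\Lop\bar u^n+\Pi b^n=0,\qquad n\ge1 .
\end{equation}
Put $\eta^n=\bar u^n-u^n\in H$ and, with $a^+=\max\{a,0\}$,
\begin{equation}\label{eq:S}
S^n=\sum_k\Big(\frac{\varepsilon\lambda_k}2\big((\bar u^n_k)^2-(u^n_k)^2\big)+b_k^n\eta_k^n\Big)^+ .
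\end{equation}
Then $S^0=0$, $S^n\ge0$, and for $n\ge1$
\begin{equation}\label{eq:basic}
\frac\varepsilon2\dt\|\nabla u^n\|^2+\dt S^n+\frac12\|\dt u^n\|_{(n)}^2\le-(b^n,\dt u^n)+\sum_k|\eta_k^{n-1}|\,|\dt b_k^n| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ with $\varphi_k\in H$. The remaining mode, if there is one, does not contribute. Let $S^n_k$ be the $k$th term of \eqref{eq:S}, let $1/s$ be the eigenvalue of $\M_n$ on $\varphi_k$, and let $q(x)=\frac{\varepsilon\lambda_k}2x^2+b_k^nx$. Lemma \ref{lm:scalar} applies with $(x,y)=(u_k^n,\bar u_k^n)$ and $(x_-,y_-)=(u_k^{n-1},\bar u_k^{n-1})$. Since $\max\{q(x),q(y)\}=q(x)+(q(y)-q(x))^+$, it gives
\[
q(u_k^n)-q(u_k^{n-1})+S_k^n+\frac{(\dt u_k^n)^2}{2s}\le\big(q(\bar u_k^{n-1})-q(u_k^{n-1})\big)^+ .
\]
The right side equals $S_k^{n-1}$ with $b^{n-1}_k$ replaced by $b_k^n$. It is therefore at most $S_k^{n-1}+|\eta_k^{n-1}||\dt b_k^n|$. Summing over $k$ proves \eqref{eq:basic}.
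\end{proof}

\subsection{The stabilized implicit scheme}

Given $\phi^0\in\HH^1$, the stabilized implicit scheme (SI-BDF2) is
\begin{equation}\label{eq:scheme}
\frac{\dt\phi^n}{\tau_n}=-\G\big(\bar\mu^n+A\tau_n\G\dt\phi^n\big),\qquad \mu^n=\Lop\phi^n+N^n,
\end{equation}
with $N^n=N(\phi^n)$. For $A=0$ it is the standard scheme \eqref{eq:bdf2}. Its weak form is \eqref{eq:linear} with $u^n=\phi^n$ and $b^n=\bar N^n$. In particular, it conserves mass for the Cahn-Hilliard equation. Equation \eqref{eq:scheme} is equivalent to $\phi^n=\T_n(N^n)$, where
\begin{equation}\label{eq:T}
\begin{split}
\T_n(b)&=\phi^{n-1}-\K_n^{-1}\Pi\big[\theta_n\bar\mu^{n-1}+(1-\theta_n)(\Lop\phi^{n-1}+b)\big],\\
\K_n&=\M_n+(1-\theta_n)\Lop .
\end{split}
\end{equation}
The operator $\K_n^{-1}\Pi$ gains two derivatives, so $\T_n$ maps $L^2$ into $\HH^1$.

\begin{theorem}\label{th:imp}
Assume \eqref{eq:lip} and
\begin{equation}\label{eq:cond1}
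A\ge\frac{16L^2}{\varepsilon^2},\qquad\text{or}\qquad \G=I,\quad A\ge0,\quad\tau\le\frac\varepsilon{8L}.
\end{equation}
Then, for arbitrary step ratios, SI-BDF2 is uniquely solvable and
\begin{equation}\label{eq:law1}
E_B^n\le E_B^{n-1}-\Big(\frac12\|\dt\phi^n\|_{(n)}^2-4\kappa\|\dt\phi^n\|^2\Big)\le E_B^{n-1},\qquad n\ge1 .
\end{equation}
Here
\begin{equation}\label{eq:EB}
E_B^n=E_\varepsilon(\phi^n)+S^n+4\kappa\sigma_n^2,\qquad \sigma_n=\av{\|\dt\phi\|}_n,
\end{equation}
and $S^n$ is given by \eqref{eq:S} with $u^n=\phi^n$, $b^n=\bar N^n$. In particular $E_\varepsilon(\phi^n)\le E_\varepsilon(\phi^0)$ for all $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:interp}, either condition in \eqref{eq:cond1} gives $\M_n\ge8\kappa$. Hence $v\mapsto\T_n(N(v))$ is a contraction in $L^2$ with constant $1/8$, and the scheme is uniquely solvable.

Write $a=\|\dt\phi^n\|$ and $s=\sigma_{n-1}$, so that $\sigma_n=(s+a)/2$. Taylor's formula gives
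\[
\frac1\varepsilon\big(F(\phi^n)-F(\phi^{n-1}),1\big)\le\big(N(\phi^n),\dt\phi^n\big)+\frac\kappa2a^2 .
\]
Adding this to \eqref{eq:basic} and using $\|\eta^{n-1}\|\le s$, we get
\begin{equation}\label{eq:step}
\dt E_\varepsilon(\phi^n)+\dt S^n+\frac12\|\dt\phi^n\|_{(n)}^2\le a\|N(\phi^n)-\bar N^n\|+s\|\dt\bar N^n\|+\frac\kappa2a^2 .
\end{equation}
Since $\|\dt N^j\|\le\kappa\|\dt\phi^j\|$, the bounds \eqref{eq:lag} yield
\begin{equation}\label{eq:Nlag}
\|N(\phi^n)-\bar N^n\|\le\kappa\sigma_n,\qquad\|\dt\bar N^n\|\le2\kappa\sigma_n .
\end{equation}
So the right side of \eqref{eq:step} is at most $\kappa(s^2+\frac32sa+a^2)$. Moreover $4(\sigma_n^2-\sigma_{n-1}^2)=-3s^2+2sa+a^2$. Therefore
\begin{equation}\label{eq:quad}
\dt E_B^n+\frac12\|\dt\phi^n\|_{(n)}^2\le\kappa\Big(-2s^2+\frac72sa+2a^2\Big)\le\Big(2+\frac{49}{32}\Big)\kappa a^2\le4\kappa a^2 .
\end{equation}
Together with $\M_n\ge8\kappa$ this proves \eqref{eq:law1}. Finally, $E_B^0=E_\varepsilon(\phi^0)$ and $E_B^n\ge E_\varepsilon(\phi^n)$.
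\end{proof}

\subsection{The stabilized linear scheme}

The usual extrapolation $\phi^{n-1}+r_n\dt\phi^{n-1}$ has an unbounded coefficient when the ratios are unbounded. We replace it by a predictor that uses the same linear operator as the step itself. With $\hat\phi^0=\phi^0$ and $N^0=N(\phi^0)$, the stabilized linear scheme (SL-BDF2) is
\begin{equation}\label{eq:SL}
\hat\phi^n=\T_n(N^{n-1}),\qquad N^n=N(\hat\phi^n),\qquad\phi^n=\T_n(N^n).
\end{equation}
It satisfies \eqref{eq:scheme} with this choice of $N^n$, and it evaluates $f$ once per step. By \eqref{eq:T},
\begin{equation}\label{eq:pred}
\hat\phi^n-\phi^n=(1-\theta_n)\K_n^{-1}\Pi\,\dt N^n .
\end{equation}

\begin{theorem}\label{th:lin}
Assume \eqref{eq:lip} and
\begin{equation}\label{eq:cond2}
A\ge\frac{25L^2}{\varepsilon^2},\qquad\text{or}\qquad \G=I,\quad A\ge0,\quad\tau\le\frac\varepsilon{10L}.
\end{equation}
Then, for arbitrary step ratios, SL-BDF2 satisfies
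\begin{equation}\label{eq:law2}
E_B^n\le E_B^{n-1}-\Big(\frac12\|\dt\phi^n\|_{(n)}^2-5\kappa\|\dt\phi^n\|^2\Big)\le E_B^{n-1},\qquad n\ge1,
\end{equation}
with $E_B^n$ defined by \eqref{eq:EB}. In particular $E_\varepsilon(\phi^n)\le E_\varepsilon(\phi^0)$ for all $n$.
\end{theorem}

\begin{proof}
Now $\M_n\ge10\kappa$. Let $h_n=\|\hat\phi^n-\phi^n\|$, so that $h_0=0$. From \eqref{eq:pred},
\[
h_n\le\frac1{10}\|\dt\hat\phi^n\|\le\frac1{10}\big(\|\dt\phi^n\|+h_n+h_{n-1}\big).
\]
We apply $\av\cdot_n$ and use $\av h_{n-1}\le2\av h_n$. This gives $10\av h_n\le\sigma_n+3\av h_n$, that is, $\av h_n\le\sigma_n/7$. Hence $\zeta^n=N^n-N(\phi^n)$ satisfies
\[
\|\bar\zeta^n\|\le\kappa\sum_jw_{nj}h_j\le2\kappa\av h_n\le\frac\kappa3\sigma_n .
\]
Inequality \eqref{eq:step} still holds, and $\bar N^n$ is the sum of $\bar\zeta^n$ and the average of the $N(\phi^j)$. The latter average obeys \eqref{eq:Nlag}. So the only new contribution to \eqref{eq:quad} is
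\[
a\|\bar\zeta^n\|+s\big(\|\bar\zeta^n\|+\|\bar\zeta^{n-1}\|\big)\le\kappa\Big(\frac12s^2+\frac13sa+\frac16a^2\Big).
\]
We obtain
\[
\dt E_B^n+\frac12\|\dt\phi^n\|_{(n)}^2\le\kappa\Big(-\frac32s^2+\frac{23}6sa+\frac{13}6a^2\Big)\le\frac{997}{216}\kappa a^2\le5\kappa a^2,
\]
which proves \eqref{eq:law2}.
\end{proof}

\begin{remark}
If the sequences $\phi^n$ and $N^n$ are bounded in $\HH^2$ and $L^2$, and $\|\dt\phi^n\|=O(\tau)$, then $S^n=O(\tau)$ and $\sigma_n^2=O(\tau^2)$. So $E_B^n$ is a first order perturbation of the free energy, as are the discrete energies in \cite{LTZ,LJWZ}.
\end{remark}

\begin{remark}
No fixed positive definite quadratic form can replace the maximum in Lemma \ref{lm:scalar}. Take $q(x)=x^2/2$. For $\theta=0$ and $s\to0$ the step tends to the projection $(x_-,y_-)\mapsto(x_-,x_-)$. A form that does not increase under this map is a multiple of $x^2+c(y-x)^2$ with $c>0$. For $\theta=\frac12$ and $s\to\infty$ the step maps $(1,1)$ to $(-1,0)$, and this increases every such form.
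\end{remark}

For the Cahn-Hilliard equation, a small step size cannot take the place of the stabilization.

\begin{proposition}\label{pr:need}
Let $\G=-\Delta$, $\Omega=(0,\pi)^d$ and $A=0$. Let $f$ satisfy \eqref{eq:lip} and equal $\phi^3-\phi$ on $[-1,1]$. For every $\theta_1\in[0,\frac12]$ and every $\tau_2\in(0,2\varepsilon^3/L^2)$ there are a smooth $\phi^0$ and a step $\tau_1\in(0,\tau_2)$ such that the BDF2 solution satisfies $E_\varepsilon(\phi^2)>E_\varepsilon(\phi^0)$.
\end{proposition}

\begin{proof}
The eigenvalues of $\K_n$ are at least $\frac1{\tau_n\lambda_k}+\frac{\varepsilon\lambda_k}2\ge\sqrt{2\varepsilon/\tau_n}$. So each step of length at most $\tau_2$ is uniquely solvable by contraction. Take
\[
\phi^0=\tfrac12+v,\qquad v=\tfrac14(\cos jx_1+\cos2jx_1),
\]
where $j$ is a large integer. Let $\psi$ be the result of one trapezoidal step of length $\tau_2$ from $\phi^0$. The contraction preserves even periodic functions of $jx_1$. Hence $w=\psi-\frac12+v$ contains only modes with $\lambda_k\ge j^2$. It solves
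\[
\Big(\frac1{\tau_2}\G^{-1}+\frac12\Lop\Big)w=\frac2{\tau_2}\G^{-1}v-\frac12\Pi\big(N(\psi)+N(\phi^0)\big).
\]
Thus $\|w\|\le Cj^{-2}(1+\|w\|)$, and $\|w\|\to0$ as $j\to\infty$. Pairing the trapezoidal step with $\psi-\phi^0$ gives
\[
E_\varepsilon(\psi)-E_\varepsilon(\phi^0)=-\frac{\|\psi-\phi^0\|_*^2}{\tau_2}+\frac1\varepsilon\int_\Omega\Big(F(\psi)-F(\phi^0)-\frac{f(\psi)+f(\phi^0)}2(\psi-\phi^0)\Big)dx .
\]
The first term is $O(j^{-2})$. In the integral we may replace $\psi$ by $\frac12-v$ at the cost of $o(1)$. The integrand is then the error of the trapezoidal rule for a cubic, namely $-\frac1{12}(-2v)^3f''(\frac12)=2v^3$. Since $\int_\Omega v^3dx=\frac3{256}|\Omega|$, we have $E_\varepsilon(\psi)>E_\varepsilon(\phi^0)$ for large $j$.

Fix such a $j$ and let $\tau_1\to0$. The norm of $\K_1^{-1}\Pi$ from $L^2$ to $\HH^1$ is $O(\tau_1^{1/4})$, so $\phi^1\to\phi^0$ in $\HH^1$. Hence $\bar\phi^1\to\phi^0$ in $\HH^1$ and $\bar N^1\to N(\phi^0)$ in $L^2$, while $\theta_2\to\frac12$. The fixed point of a uniform contraction depends continuously on these data. Therefore $\phi^2\to\psi$ in $\HH^1$, and the claim follows.
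\end{proof}

\section{Convergence analysis}

We first prove second order convergence of both schemes for fixed $\varepsilon$ and any $A\ge0$. Then we refine the estimate for SI-BDF2 so that it depends only polynomially on $1/\varepsilon$. Throughout this section $\theta_1=\frac12$, all grid points lie in $[0,T]$, and
\[
\Phi^n=\phi(t_n),\qquad e^n=\phi^n-\Phi^n,\qquad Q^n=N^n-N(\Phi^n).
\]
Thus $e^0=Q^0=0$ and $e^n\in H$.

\begin{assump}\label{as:reg}
We have $f\in C^3(\mathbf R)$, and the solution of \eqref{eq:pf} satisfies $\phi\in C^3([0,T];\HH^4)$ and $f(\phi)\in C^1([0,T];\HH^4)$.
\end{assump}

Let $\overline{\phi_t}^{\,n}$ be the average \eqref{eq:bar} of the values $\phi_t(t_j)$. Put $\rho^0=0$ and
\begin{equation}\label{eq:rho}
\rho^n=\G^{-1}\Big(\overline{\phi_t}^{\,n}-\frac{\dt\Phi^n}{\tau_n}\Big)-A\tau_n\G\,\dt\Phi^n .
\end{equation}
Averaging \eqref{eq:pf} and subtracting the result from \eqref{eq:scheme}, we obtain the error equation
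\begin{equation}\label{eq:err}
\M_n\dt e^n+\Lop\bar e^n+\Pi(\bar Q^n-\rho^n)=0 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lm:cons}
Let Assumption \ref{as:reg} hold, and let $|\cdot|$ be either $\|\cdot\|_2$ or $\|\G^{1/2}\cdot\|$. On every grid,
\[
|\rho^n|\le\tau^2\Big(2\max_t|\G^{-1}\phi_{ttt}|+A\max_t|\G\phi_t|\Big).
\]
\end{lemma}

Next we derive a stability estimate for the linear problem. It involves the averaged steps $\tilde\tau_n=\sum_{j=1}^n2^{j-n-1}\tau_j$, which satisfy $\tilde\tau_n\le\tau$ and $\sum_{j\le n}\tilde\tau_j\le t_n$.

\begin{lemma}\label{lm:stab}
In the setting of Lemma \ref{lm:basic}, let $D_n=\sum_{j=1}^n\|\dt u^j\|_{(j)}^2$. For any sequence $g^j\in\HH^1$, $j\ge0$, with $B_j=\max_{i\le j}\|\G^{1/2}g^i\|$, we have
\begin{equation}\label{eq:force}
\sum_{j=1}^n\Big(|(g^j,\dt u^j)|+\sum_k|\eta_k^{j-1}||\dt g_k^j|\Big)\le4D_n^{1/2}\Big(\sum_{j=1}^n\tilde\tau_jB_j^2\Big)^{1/2}.
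\end{equation}
In particular, if $b^j\in\HH^1$ and we take $g^j=b^j$, then
\begin{equation}\label{eq:stab}
\frac\varepsilon2\|\nabla u^n\|^2+\frac14D_n\le\frac\varepsilon2\|\nabla u^0\|^2+16\sum_{j=1}^n\tilde\tau_jB_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j=\|\dt u^j\|_*$ and $c_j=a_j^2/\tau_j$, so that $\sum_{j\le n}c_j\le D_n$. By \eqref{eq:lag}, the $j$th summand in \eqref{eq:force} is at most
\[
B_ja_j+2B_j\av a_{j-1}\le4B_j\av a_j\le4B_j\tilde\tau_j^{1/2}\av c_j^{1/2}.
\]
The Cauchy-Schwarz inequality and \eqref{eq:young} give \eqref{eq:force}. To get \eqref{eq:stab}, sum \eqref{eq:basic} and use $S^0=0$, $S^n\ge0$ and Young's inequality.
\end{proof}

Our first error estimate needs neither stabilization nor the condition \eqref{eq:lip}.

\begin{theorem}[Coarse error estimate]\label{th:coarse}
Let Assumption \ref{as:reg} hold and let $A\ge0$. There are $\tau_*>0$ and $C$, depending only on $\Omega,T,\varepsilon,A,f$ and the exact solution, with the following property. On every grid with $\tau\le\tau_*$, each of SI-BDF2 and SL-BDF2 has a solution with
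\begin{equation}\label{eq:coarse}
\max_n\|e^n\|_2\le C\tau^2 .
\end{equation}
For SI-BDF2 it is the only solution with $\max_n\|e^n\|_2\le1$.
\end{theorem}

\begin{proof}
Since $d\le3$ and $f\in C^3$, the map $N$ sends $\HH^2$ into itself and is Lipschitz on bounded sets. Let $\pi$ be the radial retraction of $\HH^2$ onto its closed unit ball. At level $n$ we replace $N(v)$ by $N(\Phi^n+\pi(v-\Phi^n))$. This map is globally Lipschitz on $\HH^2$, uniformly in $n$. We first analyze the schemes modified in this way.

For $\tau\le1$, the eigenvalues of $\K_n$ give
\begin{equation}\label{eq:Kinv}
\|\K_n^{-1}\Pi v\|_2\le C\sqrt\tau\,\|v\|_2,\qquad\|\K_n^{-1}\Pi v\|_2\le\tau_n\|v\|_4 .
\end{equation}
So for small $\tau$ the implicit step is a contraction in $\HH^2$. Put $X_n=\max_{j\le n}\|e^j\|_2$. For SI-BDF2 we have $\|Q^n\|_2\le CX_n$. For SL-BDF2, let $\hat X_n=\max_{j\le n}\|\hat\phi^j-\Phi^j\|_2$, so that $\|Q^j\|_2\le C\hat X_n$ for $j\le n$. We insert $\dt N^j=\dt N(\Phi^j)+\dt Q^j$ into \eqref{eq:pred}. The second bound in \eqref{eq:Kinv} applies to the first term, and the first bound to the second term. This gives
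\[
\hat X_n\le X_n+C\tau^2+C\sqrt\tau\,\hat X_n ,
\]
and so $\hat X_n\le2X_n+C\tau^2$ for small $\tau$. With Lemma \ref{lm:cons}, both schemes therefore satisfy
\[
\max_{j\le n}\|\bar Q^j-\rho^j\|_2\le C(X_n+\tau^2).
\]

Let $\Lambda=I-\Delta$. It commutes with the linear operators in \eqref{eq:err}, so \eqref{eq:stab} applies to $u^n=\Lambda^{1/2}e^n$ and $b^n=\Lambda^{1/2}(\bar Q^n-\rho^n)$. Here $\|\G^{1/2}b^n\|\le\|\bar Q^n-\rho^n\|_2$. Also $\|u^n\|_*^2\le TD_n$, and $\|u^n\|_1\le C(\|\nabla u^n\|+\|u^n\|_*)$ because $u^n\in H$. Hence
\[
X_n^2\le C\sum_{j=1}^n\tilde\tau_jX_j^2+C\tau^4 .
\]
Since $\tilde\tau_j\le\tau$ and $\sum_j\tilde\tau_j\le T$, the discrete Gronwall inequality yields \eqref{eq:coarse} for small $\tau$. After decreasing $\tau_*$ we have $X_n\le1$ and $\hat X_n\le1$. The retraction is then inactive, so we have solutions of the original schemes. Any solution of SI-BDF2 with $\max_n\|e^n\|_2\le1$ also solves the modified scheme, which gives uniqueness.
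\end{proof}

The constant in \eqref{eq:coarse} grows exponentially with $1/\varepsilon$. To improve it we need quantitative information on the exact solution. From now on $0<\varepsilon\le1$, and $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\varepsilon$, $n$ and the grid.

\begin{assump}\label{as:fine}
\begin{enumerate}
\item[(i)] The force satisfies \eqref{eq:lip} and $|f''|\le L_2$. Condition \eqref{eq:cond1} holds, and $A\lesssim\varepsilon^{-2}$.
\item[(ii)] There are $\alpha,\beta\ge0$ such that, for $t\in[0,T]$,
\[
\|\phi_t\|_{L^\infty}\lesssim\varepsilon^{-\alpha},\qquad\|\phi_{ttt}\|_*+A\|\G^2\phi_t\|_*\lesssim\varepsilon^{-\beta}.
\]
\item[(iii)] There is $C_0>0$, independent of $\varepsilon$, such that for $t\in[0,T]$ and $v\in H\cap\HH^1$
\begin{equation}\label{eq:spec}
\varepsilon\|\nabla v\|^2+\frac1\varepsilon\big(f'(\phi(t))v,v\big)\ge-C_0\|v\|_*^2 .
\end{equation}
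\end{enumerate}
\end{assump}

Part (iii) is the spectrum estimate. Chen \cite{Che} proved it for profiles with a well developed smooth interface, and it is the basis of the error estimates in \cite{FP,WY1,WY2}. By (ii) and Lemma \ref{lm:cons},
\[
\|\G^{1/2}\rho^n\|\le\R:=C\varepsilon^{-\beta}\tau^2 .
\]
For SI-BDF2 we now put
\[
X_n=\max_{j\le n}\|e^j\|_1,\quad Z_n=\max_{j\le n}\|e^j\|,\quad Y_n=\max_{j\le n}\|e^j\|_*,\quad W_n=Y_n+\R ,
\]
and $D_n=\sum_{j\le n}\|\dt e^j\|_{(j)}^2$. Note that $Z_n^2\le X_nY_n$. We also write $K=\varepsilon^{-1}L_2\max_t\|\phi_t\|_{L^\infty}\lesssim\varepsilon^{-1-\alpha}$. The next lemma bounds the strong norms by the weak one, with no use of Gronwall's inequality.

\begin{lemma}\label{lm:high}
Under Assumptions \ref{as:reg} and \ref{as:fine}(i),(ii), on every grid with $\tau\le\varepsilon^\alpha$,
\begin{equation}\label{eq:high}
X_n\lesssim\varepsilon^{-2-\alpha}W_n,\qquad D_n\lesssim\varepsilon^{-3-2\alpha}W_n^2 .
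\end{equation}
\end{lemma}

\begin{proof}
Define
\[
P(t,v)=\frac1\varepsilon\int_\Omega\big(F(\phi(t)+v)-F(\phi(t))-f(\phi(t))v\big)dx .
\]
Its $L^2$ gradient in $v$ is $N(\phi(t)+v)-N(\phi(t))$. This is $\kappa$-Lipschitz in $v$, and its time derivative has norm at most $K\|v\|$. Moreover $|P|\le\frac\kappa2\|v\|^2$ and $|\partial_tP|\le\frac K2\|v\|^2$. Hence, for $j\le n$,
\begin{align*}
-(Q^j,\dt e^j)&\le-\dt P(t_j,e^j)+\frac\kappa2\|\dt e^j\|^2+\frac K2\tau_jZ_n^2,\\
\|\dt Q^j\|&\le\kappa\|\dt e^j\|+K\tau_jZ_n .
\end{align*}
Let $p^2=\sum_{j\le n}\|\dt e^j\|^2$. By \eqref{eq:lag} and \eqref{eq:young},
\[
\sum_{j\le n}\Big(\|Q^j-\bar Q^j\|\,\|\dt e^j\|+\|\bar e^{j-1}-e^{j-1}\|\,\|\dt\bar Q^j\|\Big)\le3p\big(\kappa p+KZ_n\sqrt{T\tau}\big).
\]
We sum \eqref{eq:basic} for $u=e$ and $b=\bar Q-\rho$, and estimate the terms containing $\rho$ by \eqref{eq:force}. The result is
\[
\frac\varepsilon2\|\nabla e^n\|^2+\frac12D_n\le\frac72\kappa p^2+3KZ_n\sqrt{T\tau}\,p+\frac{\kappa+KT}2Z_n^2+4\R\sqrt{TD_n}.
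\]
By \eqref{eq:cond1} and \eqref{eq:interp} we have $8\kappa p^2\le D_n$. The first term on the right is thus at most $\frac7{16}D_n$. Since $K^2\tau/\kappa\lesssim\varepsilon^{-1-\alpha}$, Young's inequality gives
\[
\varepsilon\|\nabla e^n\|^2+D_n\lesssim\varepsilon^{-1-\alpha}Z_n^2+\R^2 .
\]
The right side is nondecreasing in $n$ and also dominates $\varepsilon\|e^n\|^2$. Therefore
\[
\varepsilon X_n^2+D_n\lesssim\varepsilon^{-1-\alpha}X_nY_n+\R^2 .
\]
Another use of Young's inequality proves \eqref{eq:high}.
\end{proof}

\begin{theorem}\label{th:fine}
Let Assumptions \ref{as:reg} and \ref{as:fine} hold. There is $c>0$, independent of $\varepsilon$, such that on every grid with
\begin{equation}\label{eq:tau}
\tau\le c\min\big\{\varepsilon^{\frac92+2\alpha},\ \varepsilon^{\frac12(7+3\alpha+\beta)}\big\}
\end{equation}
the solution of SI-BDF2 satisfies
\begin{equation}\label{eq:fine}
\max_n\|e^n\|_*\lesssim\varepsilon^{-\beta}\tau^2,\qquad\max_n\|e^n\|_1\lesssim\varepsilon^{-2-\alpha-\beta}\tau^2 .
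\end{equation}
\end{theorem}

\begin{proof}
We take $c\le1$, so that Lemma \ref{lm:high} applies. Let $V^j=\bar Q^j-\varepsilon^{-1}f'(\Phi^j)\bar e^j$. Pair \eqref{eq:err} at level $j$ with $\tau_j\bar e^j$. We use \eqref{eq:spec}, the bound $\|\bar e^j\|_*\le Y_j$, and the inequality $(\G^{-1}\dt e^j,e^j)\ge\frac12\dt\|e^j\|_*^2$. Summing over $j\le n$ gives
\begin{equation}\label{eq:J}
\frac12\|e^n\|_*^2\le C_0\sum_{j\le n}\tau_jY_j^2+J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{align*}
J_1&=\sum_{j\le n}\|\dt e^j\|_*\|\bar e^j-e^j\|_*, & J_2&=\sum_{j\le n}A\tau_j^2|(\G\dt e^j,\bar e^j)|,\\
J_3&=\sum_{j\le n}\tau_j|(V^j,\bar e^j)|, & J_4&=\sum_{j\le n}\tau_j|(\rho^j,\bar e^j)| .
\end{align*}
By \eqref{eq:lag}, \eqref{eq:young} and \eqref{eq:high},
\[
J_1\le\sum_{j\le n}\|\dt e^j\|_*^2\le\tau D_n\lesssim\tau\varepsilon^{-3-2\alpha}W_n^2 .
\]
Since $\sum_{j\le n}A\tau_j\|\G^{1/2}\dt e^j\|^2\le D_n$ and $\|\G^{1/2}\bar e^j\|\le X_n$,
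\[
J_2\le\tau X_n\sqrt{ATD_n}\lesssim\tau\varepsilon^{-\frac92-2\alpha}W_n^2 .
\]
For $J_3$ we write
\[
V^j=\sum_{i\le j}w_{ji}\Big[\Big(Q^i-\frac1\varepsilon f'(\Phi^i)e^i\Big)+\frac1\varepsilon\big(f'(\Phi^i)-f'(\Phi^j)\big)e^i\Big].
\]
The first term in the bracket is at most $\frac{L_2}{2\varepsilon}|e^i|^2$ pointwise. For the second we use $\sum_iw_{ji}(t_j-t_i)\le\tau\sum_{m\ge0}m2^{-m}=2\tau$. The embedding $H^1\subset L^4$ then gives $\|V^j\|\lesssim\varepsilon^{-1}X_n^2+K\tau Z_n$. Hence
\[
J_3\lesssim\varepsilon^{-1}X_n^3+K\tau X_nY_n\lesssim\varepsilon^{-7-3\alpha}W_n^3+\tau\varepsilon^{-3-2\alpha}W_n^2 .
\]
Finally, $J_4\le T\R Y_n$.

These bounds are nondecreasing in $n$, so the left side of \eqref{eq:J} may be replaced by $\frac12Y_n^2$. For $4C_0\tau\le1$, the discrete Gronwall inequality removes the sum at the cost of a factor $e^{4C_0T}$. We then use $W_n^2\le2Y_n^2+2\R W_n$ and divide by $W_n$. This gives a constant $C_1\ge1$, independent of $\varepsilon$ and the grid, such that
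\begin{equation}\label{eq:W}
W_n\le C_1\big(\tau\varepsilon^{-\frac92-2\alpha}+\varepsilon^{-7-3\alpha}W_n\big)W_n+C_1\R .
\end{equation}

We close the estimate by induction, in the manner of \cite{WY1}. Lemma \ref{lm:high} provides the rough one-step bound
\[
W_n\le W_{n-1}+\sqrt{\tau D_n}\le W_{n-1}+C\sqrt{\tau\varepsilon^{-3-2\alpha}}\,W_n .
\]
So $W_n\le2W_{n-1}$ if $c$ is small. We have $W_0=\R$. Suppose that $W_{n-1}\le2C_1\R$. Then $W_n\le4C_1\R$. By \eqref{eq:tau}, the coefficient of $W_n$ on the right of \eqref{eq:W} is at most $C(c+c^2)$, which is at most $\frac12$ for small $c$. Hence $W_n\le2C_1\R$, and the induction is complete. This is the first bound in \eqref{eq:fine}. The second follows from \eqref{eq:high}.
\end{proof}

\begin{remark}
Theorem \ref{th:coarse} does not conflict with the bound $1+\sqrt2$ of \cite{Gri}. Zero-stability allows a perturbation of $\phi^1$ that is independent of $\tau_1$. Such a perturbation changes $\dt\phi^1/\tau_1$ by a multiple of $1/\tau_1$. Lemma \ref{lm:stab} measures perturbations as residuals of \eqref{eq:avform}, which is what the error analysis needs.
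\end{remark}

\begin{remark}
Theorem \ref{th:coarse} applies to the untruncated quartic potential. If $|\phi|\le M$, it shows that the numerical solutions and predictors lie in $[-M-1,M+1]$ for small $\tau$. The energy laws then hold for them on $[0,T]$, under \eqref{eq:cond1} or \eqref{eq:cond2} with $L=\max_{|s|\le M+1}|f'(s)|$.
\end{remark}

\section{Implementation}

Only $\phi^{n-1}$, $\bar\mu^{n-1}$ and $N^{n-1}$ are carried from one step to the next. A step of SL-BDF2 chooses any $\tau_n>0$, computes $\theta_n$ from \eqref{eq:theta}, performs \eqref{eq:SL}, and updates $\bar\mu^n$ by \eqref{eq:bar}. No quantity is divided by a previous step size. For the Cahn-Hilliard equation,
\[
\K_n^{-1}=\tau_n\Big(I+\tau_n\big(A\tau_n+(1-\theta_n)\varepsilon\big)\Delta^2\Big)^{-1}(-\Delta).
\]
On a box this operator is diagonal in the cosine basis, so the predictor needs no extra evaluation of $f$. For SI-BDF2 under \eqref{eq:cond1}, the iteration $v\mapsto\T_n(N(v))$ reduces the $L^2$ error by a factor of at least $8$ per sweep.

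The proofs of Theorems \ref{th:imp} and \ref{th:lin} remain valid for any conforming Galerkin space that contains the constants. One uses the eigenpairs of the Galerkin Laplacian in \eqref{eq:S}. These eigenpairs enter only the analysis and need not be computed. We report no numerical experiments here.

\section{Conclusions}

The variable-step BDF2 method needs no restriction on the step ratios for the Allen-Cahn and Cahn-Hilliard equations. The standard scheme is second order accurate on every grid, and it is energy stable for the Allen-Cahn equation when the largest step is bounded. For the Cahn-Hilliard equation the unstabilized scheme can increase the energy. The term $-A\tau_n\Delta\dt\phi^n$ restores an energy law for every sequence of steps, for both an implicit and a linear scheme. We proved error bounds polynomial in $1/\varepsilon$ for the implicit scheme under condition \eqref{eq:cond1} and the spectrum estimate. We have not proved such bounds for the linear scheme, or for the Cahn-Hilliard equation with $A=0$.

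\appendix
\section*{Appendix: Proof of Lemma \ref{lm:cons}}

The last term of \eqref{eq:rho} is bounded by $A\tau^2\max_t|\G\phi_t|$. For the first term, put $y=\G^{-1}\phi_t$ and $M=\max_t|y''|$. Let $m^n$ be the mean of $y$ over $[t_{n-1},t_n]$, and let $m^0=y(0)$. The term to be estimated is $\xi^n=\bar y^n-m^n$, where $\bar y^n$ is the average of the values $y(t_j)$. We have $\xi^0=0$ and
\[
\xi^n=\theta_n\xi^{n-1}+\omega^n,\qquad\omega^n=(1-\theta_n)y(t_n)+\theta_nm^{n-1}-m^n .
\]
By \eqref{eq:theta}, including the case $n=1$,
\[
(1-\theta_n)t_n+\theta_n\Big(t_{n-1}-\frac{\tau_{n-1}}2\Big)=t_n-\frac{\tau_n}2 .
\]
So $\omega^n$ vanishes when $y$ is affine, and we may subtract from $y$ its tangent line at $t_{n-1}$. The remainder is at most $\frac12M\tau^2$ on the two steps adjacent to $t_{n-1}$. Hence $|\omega^n|\le M\tau^2$. Since $\theta_n\le\frac12$, we conclude that $|\xi^n|\le2M\tau^2$. \qed

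\end{document}
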